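\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bRd}{\mathbf{R'}}
\newcommand{\tg}{\tilde{g}}
\renewcommand{\a}{\alpha}
\renewcommand{\k}{\kappa}

\begin{document}
\title[Linear stability of 2D Toda line solitons]
{A short proof of the transverse linear stability of 2D Toda line solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$2$D Toda, line solitons, linear stability, Darboux transformation}
\subjclass[2020]{Primary 35B35, 37K40; Secondary 35Q51}

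\begin{abstract}
Mizumachi proved that $1$-line solitons of the $2$-dimensional Toda lattice
are linearly stable in exponentially weighted spaces. We give a short
elementary proof for all amplitudes and for the whole range of weights in his
theorem. After conjugation by the $\tau$-function, the linearized operators
at $0$ and at the soliton become $YX+M$ and $XY+M$, where $X$ and $M$ have
constant coefficients. Hence $X$ carries free waves to linearized waves around
the soliton. To represent a given solution in this way, it is enough to invert
$M$ at the initial time, and the secular term condition is the solvability
condition for this equation.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
The subject of this paper is the $2$-dimensional Toda lattice
\begin{equation}
\label{eq:toda}
(\pd_t^2-\pd_y^2)R_n=e^{R_{n+1}}-2e^{R_n}+e^{R_{n-1}}\,,
\qquad (n,t,y)\in\Z\times\R^2\,.
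\end{equation}
Fix $\k>0$ and put
\begin{equation*}
c=\frac{\sinh\k}{\k}\,,\quad z_n=n-ct\,,\quad
\tau_n=\cosh\k z_n\,,\quad V_n=\sinh^2\k\,\sech^2\k z_n\,.
\end{equation*}
Then $\log(1+V_n)$ is a $1$-line soliton of \eqref{eq:toda} with speed $c$
and $\tau$-function $\tau_n$ (see \cite{Hirota}). With the notation
$(e^{j\pd}f)_n=f_{n+j}$ and $\Delta=e^\pd-2+e^{-\pd}$, the linearization of
\eqref{eq:toda} at this soliton reads
\begin{equation}
\label{eq:lin}
(\pd_t^2-\pd_y^2)\bRd=\Delta\bigl((1+V)\bRd\bigr)\,.
\end{equation}

A soliton outruns small waves, so these decay in a norm whose weight travels
with the soliton and grows ahead of it. Such norms were used by Pego and
Weinstein \cite{PW} for generalized KdV equations and by Friesecke and Pego
\cite{FP} for FPU lattices. For integrable equations, the linear decay can be
transferred from $0$ to a soliton by linearizing a B\"acklund or Miura
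transformation. This was done for the $1$-dimensional Toda lattice in
\cite{BHW,MP}, for KP-II in \cite{Miz15}, and for \eqref{eq:toda} by Mizumachi
\cite{Miz25}. For small line solitary waves of non-integrable $2$-dimensional
FPU lattices, see Yamazaki \cite{Yam}.

To state the main theorem of \cite{Miz25}, we write
\begin{equation*}
\|f\|_{\ell^2_\a L^2}^2=\sum_{n\in\Z}e^{2\a n}\|f_n\|_{L^2(\R)}^2\,,\qquad
\|f\|_{\ell^2_\a H^1}^2=\sum_{n\in\Z}e^{2\a n}\|f_n\|_{H^1(\R)}^2
\end{equation*}
for complex-valued functions $f_n(y)$. For $\eta\in\R$, let
$\gamma=\gamma(\eta)$ be determined by
\begin{equation}
\label{eq:gamma}
\cosh\gamma=\cosh\k+i\eta\,,\qquad \Re\gamma>0\,,\quad |\Im\gamma|<\pi/2\,.
\end{equation}
Put $\phi_n(t,\zeta)=e^{n\zeta-t\sinh\zeta}/\tau_n(t)$. The adjoint secular
modes are
\begin{equation}
\label{eq:modes}
\tg^{+,*}_n(t,y,\eta)=\frac12e^{iy\eta}\phi_n(t,\bar\gamma)\,,\qquad
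\tg^{-,*}_n(t,y,\eta)=-\frac{\sinh\k}{2i\eta}e^{iy\eta}\phi_n(t,\gamma)\,.
\end{equation}
These are the functions of \cite[Lemma~2.3]{Miz25}, because
$\gamma(-\eta)=\overline{\gamma(\eta)}$ and
$n\gamma-t\sinh\gamma=\gamma z_n+t\delta$ with $\delta=c\gamma-\sinh\gamma$.
Finally, let
\begin{equation*}
\eta_*(\a)=\tanh(\k+\a)\sqrt{\sinh\a\sinh(2\k+\a)}\,,
\end{equation*}
which is an increasing bijection of $[0,\infty)$ onto itself.

\begin{theorem}[{\cite[Theorem~1.1]{Miz25}}]
\label{thm:main}
Given $\k>0$, $\a\in(0,2\k)$ and $\eta_0\in(0,\eta_*(\a))$, there are
$K,b>0$ with the following property. Let $t_0\in\R$, and let
$\bRd\in C(\R;\ell^2_\a H^1)\cap C^1(\R;\ell^2_\a L^2)$ be a solution of
\eqref{eq:lin} that satisfies the secular term condition
\begin{equation}
\label{eq:secular}
\sum_{n\in\Z}\int_\R\Bigl(\bRd_n\,\overline{\pd_t\tg^{\pm,*}_n}
-\pd_t\bRd_n\,\overline{\tg^{\pm,*}_n}\Bigr)\,dy=0
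\quad\text{for $t=t_0$ and $|\eta|\le\eta_0$.}
\end{equation}
Then for all $t\ge t_0$,
\begin{multline*}
e^{-\a ct}\bigl(\|\bRd(t)\|_{\ell^2_\a H^1}
+\|\pd_t\bRd(t)\|_{\ell^2_\a L^2}\bigr)\\
\le Ke^{-b(t-t_0)}e^{-\a ct_0}\bigl(\|\bRd(t_0)\|_{\ell^2_\a H^1}
+\|\pd_t\bRd(t_0)\|_{\ell^2_\a L^2}\bigr)\,.
\end{multline*}
\end{theorem}

\begin{remark}
The integral in \eqref{eq:secular} is a Fourier transform in $L^2(\R)$.
We need the condition only for almost every $\eta$, so the value $\eta=0$
plays no role.
\end{remark}

\begin{remark}
Since $x^{-1}\sinh x$ is increasing for $x>0$,
\begin{equation}
\label{eq:ba}
b_a:=ca-2\sinh(a/2)>0\quad\text{for $0<a<2\k$.}
\end{equation}
Our proof allows any $b<\min\{b_a,b_\a\}$, where $a>0$ is any number with
$\eta_*(a)<\eta_0$.
\end{remark}

Our purpose is to prove Theorem~\ref{thm:main} in a simpler way. The
linearized B\"acklund transformation of \cite{Miz25} is an implicit relation
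between two solutions, and it has to be solved in both directions. That proof
uses Jost functions of the Lax pair, a Fredholm argument, orthogonality
relations and decay rates of the secular modes, the associated projections,
and complex interpolation near $|\eta|=\eta_*(\a)$. None of these is needed
here. Instead we use the explicit local formula
\begin{equation}
\label{eq:formula}
\bRd=\tau\Bigl(\pd_t+\frac{e^\pd-e^{-\pd}}{2}\Bigr)\frac{W}{\tau}\,,
\end{equation}
which turns a solution of $(\pd_t^2-\pd_y^2)W=\Delta W$ into a solution of
\eqref{eq:lin}. To find $W$ from $\bRd$, we solve a single difference equation
with constant coefficients at $t=t_0$. For $|\eta|\le\eta_0$, it is solvable
because of \eqref{eq:secular}. For $|\eta|>\eta_0$, it is always solvable if
$\a$ is replaced by a small exponent, and Duhamel's formula brings us back
to $\a$.

Formula \eqref{eq:formula} comes from exchanging two first order factors.
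This is the classical commutation method for Schr\"odinger operators
(\cite{Crum,Deift}), which also appears in the stability theory of kinks
(see e.g.\ \cite{KMMV}). The new point is that the non-autonomous equation
\eqref{eq:lin} has such a factorization, with factors containing $\pd_t$.
From \cite{Miz25} we keep the comparison with the free equation at each
transverse frequency, the idea of varying the weight, and the treatment of a
Green kernel in Lemma~\ref{lem:M}. No result of the cited papers is used in
the proof. The asymptotic profile of solutions that violate
\eqref{eq:secular} (\cite[Theorem~1.2]{Miz25}) is not discussed here.

The paper is organized as follows. Section~\ref{sec:darboux} contains the
factorization and a reformulation of \eqref{eq:secular}.
Section~\ref{sec:free} gives an energy estimate for the free equation, which
we transfer to the soliton in Section~\ref{sec:soliton}.
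Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{A Darboux transformation and the secular modes}
\label{sec:darboux}
We work at a fixed transverse frequency $\eta\in\R$, with the operators
\begin{equation*}
L_0f=(\pd_t^2+\eta^2-\Delta)f\,,\qquad Lf=L_0f-\Delta(Vf)\,.
\end{equation*}
Let $\ell^2_\beta$ be the Hilbert space of complex sequences with the norm
$\|f\|_\beta=\|e^{\beta n}f_n\|_{\ell^2}$. Then
\begin{equation}
\label{eq:shift}
\|e^{j\pd}f\|_\beta=e^{-j\beta}\|f\|_\beta\,.
\end{equation}
Thus $L_0f=F$ and $Lf=F$ are linear ordinary differential equations in
$\ell^2_\beta$ whose coefficients are bounded and smooth in $t$. For
continuous $F$, their Cauchy problems have unique global solutions. The same
is true in the intersection of two such spaces.

We write $\la\eta\ra=(1+\eta^2)^{1/2}$. The constants implicit in $\lesssim$
and $\simeq$ may depend on $\k$ and on the parameters $a$, $\a$, $d$,
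$\eta_0$, but never on $\eta$, on the time variables or on the functions
being estimated.

Let $T_n=\sinh\k\tanh\k z_n$ and
\begin{gather*}
C=\tfrac12(e^\pd+e^{-\pd})\,,\qquad D=\tfrac12(e^\pd-e^{-\pd})\,,\\
X=\pd_t+D\,,\qquad Y=\pd_t-D-2T\,,\qquad M=(\cosh\k-C)^2+\eta^2\,.
\end{gather*}
The operators $X$ and $M$ have constant coefficients, so $XM=MX$.

\begin{lemma}
\label{lem:factor}
For every sequence $f=\{f_n(t)\}_{n\in\Z}$ of $C^2$-functions,
\begin{equation*}
L_0(\tau f)=\tau(YX+M)f\,,\qquad L(\tau f)=\tau(XY+M)f\,.
\end{equation*}
\end{lemma}

\begin{proof}
The definitions give
\begin{gather*}
\pd_t\tau=-T\tau\,,\qquad \pd_t^2\tau=(\sinh^2\k)\tau\,,\qquad \pd_tT=-V\,,\\
\tau_{n\pm1}=(\cosh\k\pm T_n)\tau_n\,,\qquad
1+V_n=\cosh^2\k-T_n^2=\tau_{n+1}\tau_{n-1}/\tau_n^2\,.
\end{gather*}
In particular,
$(1+V_{n\pm1})\tau_{n\pm1}/\tau_n=\tau_{n\pm2}/\tau_{n\pm1}
=\cosh\k\pm T_{n\pm1}$. Hence
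\begin{align*}
\tau^{-1}\pd_t^2(\tau f)&=\pd_t^2f-2T\pd_tf+(\sinh^2\k)f\,,\\
\tau^{-1}\Delta(\tau f)&=2(\cosh\k)Cf-2f+2TDf\,,\\
\tau^{-1}\Delta\bigl((1+V)\tau f\bigr)&=2(\cosh\k)Cf-2f+2D(Tf)-2Vf\,.
\end{align*}
Put $P=\pd_t^2+\eta^2+\sinh^2\k+2-2(\cosh\k)C$. Since
$\pd_t(Tf)=T\pd_tf-Vf$, we obtain
\begin{equation*}
\tau^{-1}L_0(\tau f)=Pf-2TXf\,,\qquad \tau^{-1}L(\tau f)=Pf-2X(Tf)\,.
\end{equation*}
Finally, $C^2-D^2=1$ gives $P=(\pd_t-D)X+M=X(\pd_t-D)+M$.
\end{proof}

We turn to the secular modes. The next lemma explains the function $\eta_*$
(compare \cite[Claim~2.5]{Miz25}).

\begin{lemma}
\label{lem:gamma}
For every $\eta\in\R$, we have $\Re\gamma\ge\k$ and
$|\eta|=\eta_*(\Re\gamma-\k)$.
\end{lemma}

\begin{proof}
Write $\gamma=\rho+i\theta$. By \eqref{eq:gamma},
$\cosh\rho\cos\theta=\cosh\k$ and $\sinh\rho\sin\theta=\eta$. Hence
$\rho\ge\k$ and
\begin{equation*}
\eta^2=\tanh^2\rho\,(\cosh^2\rho-\cosh^2\k)
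=\tanh^2\rho\,\sinh(\rho-\k)\sinh(\rho+\k)\,.\qedhere
\end{equation*}
\end{proof}

Division by $\tau(t)$ maps $\ell^2_a$ onto
$\mH_a:=\ell^2_{a-\k}\cap\ell^2_{a+\k}$, because
\begin{equation}
\label{eq:two-weights}
\|\tau(t)f\|_a\simeq e^{\k ct}\|f\|_{a-\k}+e^{-\k ct}\|f\|_{a+\k}\,.
\end{equation}
If $f\in\mH_a$ and $|\Re\zeta-a|<\k$, the series
$\Lambda_\zeta f:=\sum_{n\in\Z}e^{n\zeta}f_n$ converges absolutely by the
Schwarz inequality, and
\begin{equation}
\label{eq:symbol}
\Lambda_\zeta Cf=(\cosh\zeta)\Lambda_\zeta f\,,\qquad
\Lambda_\zeta Df=-(\sinh\zeta)\Lambda_\zeta f\,.
\end{equation}
The pairing in \eqref{eq:secular} can be expressed by $\Lambda_\zeta$ and the
factor $Y$.

\begin{lemma}
\label{lem:secular}
Let $R\in C^1(\R;\ell^2_a)$, $v=R/\tau$ and $|\Re\zeta-a|<\k$. Then
\begin{equation*}
\sum_{n\in\Z}\bigl(R_n\,\pd_t\phi_n(t,\zeta)-\pd_tR_n\,\phi_n(t,\zeta)\bigr)
=-e^{-t\sinh\zeta}\Lambda_\zeta Yv\,.
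\end{equation*}
\end{lemma}

\begin{proof}
We have $\pd_t\phi=(T-\sinh\zeta)\phi$ and $\pd_tR=\tau(\pd_tv-Tv)$. So the
left-hand side equals
$-e^{-t\sinh\zeta}\Lambda_\zeta\bigl(\pd_tv+(\sinh\zeta)v-2Tv\bigr)$, and the
lemma follows from \eqref{eq:symbol}.
\end{proof}

\section{Decay around the null solution}
\label{sec:free}
We measure solutions in the frame of the soliton by
\begin{equation*}
E_a(f,t)=e^{-act}\bigl(\la\eta\ra\|f(t)\|_a+\|\pd_tf(t)\|_a\bigr)\,.
\end{equation*}
The following bound is \cite[Corollary~4.4]{Miz25}, where it is derived by
Fourier analysis. We use a standard weighted energy argument instead
(cf.\ the virial estimate in \cite{Miz09}).

\begin{lemma}
\label{lem:free}
Let $a\in(0,2\k)$, and let $W\in C^2(\R;\ell^2_a)$ solve $L_0W=0$. Then
\begin{equation*}
E_a(W,t)\lesssim e^{-b_a(t-s)}E_a(W,s)\quad\text{for $t\ge s$.}
\end{equation*}
\end{lemma}

\begin{proof}
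Put $p=\pd_tW$, $q=(e^\pd-1)W$ and
$H=\|p\|_a^2+\eta^2\|W\|_a^2+e^a\|q\|_a^2$. By \eqref{eq:shift},
$(1-e^{-a})\|W\|_a\le\|q\|_a\le2\|W\|_a$, so that
$E_a(W,t)\simeq e^{-act}H(t)^{1/2}$. We have
$\pd_tp=-\eta^2W+(1-e^{-\pd})q$ and $\pd_tq=(e^\pd-1)p$. Moreover, the adjoint
of $e^\pd$ for the inner product $(\cdot,\cdot)_a$ of $\ell^2_a$ is
$e^{-2a}e^{-\pd}$. Therefore
\begin{align*}
\frac{dH}{dt}
&=2\Re\bigl(p,(1-e^{-\pd})q\bigr)_a+2e^a\Re\bigl((e^\pd-1)p,q\bigr)_a\\
&=-2(e^a-1)\Re\bigl(p,q+e^{-a}e^{-\pd}q\bigr)_a\\
&\le4(e^a-1)\|p\|_a\|q\|_a\le4\sinh(a/2)\,H\,.
\end{align*}
Gronwall's inequality and \eqref{eq:ba} give the assertion.
\end{proof}

\section{Decay around the $1$-line soliton}
\label{sec:soliton}
Throughout this section, $a\in(0,2\k)$ and $d>0$ are fixed, and $\eta\ne0$.
We call $p\in\mH_a$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(i)] $\Re\gamma\ge\k+a+d$;
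\item[(ii)] $\Re\gamma\le\k+a-d$ and
$\Lambda_\gamma p=\Lambda_{\bar\gamma}p=0$.
\end{itemize}
Case (i) puts no restriction on $p$. The series in (ii) converge because
$\Re\gamma\ge\k>a-\k$.

\begin{proposition}
\label{prop:decay}
Let $R\in C^2(\R;\ell^2_a)$ solve $LR=0$, and let $v=R/\tau$. If $(Yv)(s)$ is
admissible for some $s\in\R$, then
\begin{equation*}
E_a(R,t)\lesssim e^{-b_a(t-s)}E_a(R,s)\quad\text{for $t\ge s$.}
\end{equation*}
\end{proposition}

The proof rests on the fact that admissible sequences lie in the range of
$M$. The kernel below, and the use of a vanishing sum to change the direction
of summation, come from the proofs of \cite[Lemmas~5.4 and 5.5]{Miz25}.

\begin{lemma}
\label{lem:M}
If $p\in\mH_a$ is admissible, there is $h\in\mH_a$ such that $Mh=p$ and
\begin{equation*}
\la\eta\ra^2\|\tau(s)h\|_a\lesssim\|\tau(s)p\|_a\quad\text{for all $s\in\R$.}
\end{equation*}
\end{lemma}

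\begin{proof}
By \eqref{eq:gamma}, $M=(\cosh\gamma-C)(\cosh\bar\gamma-C)$. For
$\zeta\in\{\gamma,\bar\gamma\}$, put
\begin{equation*}
G_\zeta=\frac1{\sinh\zeta}\sum_{j\in\Z}e^{-|j|\zeta}e^{j\pd}\,.
\end{equation*}
By \eqref{eq:shift}, the series converges in the operator norm of
$\ell^2_\beta$ if $|\beta|<\Re\gamma$. It inverts $\cosh\zeta-C$, since
\begin{equation*}
e^{-|j|\zeta}\cosh\zeta-\tfrac12\bigl(e^{-|j-1|\zeta}+e^{-|j+1|\zeta}\bigr)
=\delta_{j0}\sinh\zeta\,.
\end{equation*}
Also $|\sinh\zeta|^2=|\cosh\k-1+i\eta|\,|\cosh\k+1+i\eta|\simeq\la\eta\ra^2$.
As $|a-\k|<\k\le\Re\gamma$, we obtain
\begin{equation}
\label{eq:G}
\la\eta\ra\|G_\zeta f\|_\beta\lesssim\|f\|_\beta\qquad(f\in\mH_a)
\end{equation}
for $\beta=a-\k$ in both cases, and for $\beta=a+\k$ in case (i).

In case (ii), \eqref{eq:G} holds for $\beta=a+\k$ provided
$\Lambda_\zeta f=0$. Indeed, we then have $\sum_je^{j\zeta}f_{n+j}=0$ for
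every $n$, and subtracting this sum gives
\begin{equation*}
(G_\zeta f)_n=\frac1{\sinh\zeta}
\sum_{j\ge1}\bigl(e^{-j\zeta}-e^{j\zeta}\bigr)f_{n+j}\,.
\end{equation*}
By \eqref{eq:shift}, the $j$th term of the sum has $\ell^2_{a+\k}$-norm at
most $2e^{-jd}\|f\|_{a+\k}$, which proves the claim. In particular,
$G_\gamma p\in\mH_a$. Applying $\Lambda_{\bar\gamma}$ to
$(\cosh\gamma-C)G_\gamma p=p$ and using \eqref{eq:symbol}, we find
$2i\eta\,\Lambda_{\bar\gamma}G_\gamma p=\Lambda_{\bar\gamma}p=0$. Since
$\eta\ne0$, it follows that $\Lambda_{\bar\gamma}G_\gamma p=0$.

Thus in either case we may apply \eqref{eq:G} twice, and
$h=G_{\bar\gamma}G_\gamma p$ satisfies $Mh=p$ and
$\la\eta\ra^2\|h\|_{a\pm\k}\lesssim\|p\|_{a\pm\k}$. It remains to use
\eqref{eq:two-weights}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
By \eqref{eq:shift} and \eqref{eq:two-weights}, the shifts $e^{\pm\pd}$ are
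bounded for the norm $\|\tau(t)\cdot\|_a$, uniformly in $t$. So is
multiplication by $T$. Hence $\tau Xf$ and $\tau Yf$ differ from
$\pd_t(\tau f)$ by $O(\|\tau f\|_a)$ in $\ell^2_a$, and
\begin{gather}
\label{eq:equiv}
e^{act}E_a(\tau f,t)\simeq\la\eta\ra\|\tau f\|_a+\|\tau Xf\|_a
\simeq\la\eta\ra\|\tau f\|_a+\|\tau Yf\|_a\,,\\
\label{eq:M-bound}
\|\tau Mf\|_a\lesssim\la\eta\ra^2\|\tau f\|_a\,.
\end{gather}

Let $h$ be given by Lemma~\ref{lem:M} with $p=-(Yv)(s)$. Let
$W=\tau\psi\in C^\infty(\R;\ell^2_a)$ be the solution of $L_0W=0$ whose Cauchy
data are specified by $\psi(s)=h$ and $\pd_t\psi(s)=v(s)-Dh$. Then at $t=s$,
\begin{equation}
\label{eq:darboux}
v=X\psi\,,\qquad Yv=-M\psi\,.
\end{equation}
We claim that \eqref{eq:darboux} holds for all $t$. By
Lemma~\ref{lem:factor}, $YX\psi=-M\psi$, and therefore
\begin{equation*}
L(\tau X\psi)=\tau(XY+M)X\psi=\tau X(YX+M)\psi=0\,.
\end{equation*}
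Both $v-X\psi$ and $Y(v-X\psi)$ vanish at $t=s$, and hence so does
$\pd_t(v-X\psi)$. Thus $R$ and $\tau X\psi$ solve the same equation in
$\ell^2_a$ with the same Cauchy data. So they coincide, which proves the
claim.

By \eqref{eq:equiv}--\eqref{eq:darboux}, we have for every $t$,
\begin{equation*}
E_a(R,t)\simeq e^{-act}\bigl(\la\eta\ra\|\tau X\psi\|_a+\|\tau M\psi\|_a\bigr)
\lesssim\la\eta\ra E_a(W,t)\,.
\end{equation*}
At $t=s$ the reverse inequality holds as well, because
$\la\eta\ra^2\|\tau h\|_a\lesssim\|\tau Mh\|_a$ by Lemma~\ref{lem:M}. Now
Lemma~\ref{lem:free} gives, for $t\ge s$,
\begin{equation*}
E_a(R,t)\lesssim e^{-b_a(t-s)}\la\eta\ra E_a(W,s)
\lesssim e^{-b_a(t-s)}E_a(R,s)\,.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Define $\a_0\in(0,\a)$ by $\eta_*(\a_0)=\eta_0$. By Lemma~\ref{lem:gamma},
\begin{equation}
\label{eq:split}
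\k\le\Re\gamma\le\k+\a_0\quad\text{if $|\eta|\le\eta_0$,}\qquad
\Re\gamma>\k+\a_0\quad\text{if $|\eta|>\eta_0$.}
\end{equation}
Fix $a\in(0,\a_0)$ and $0<b<b_*:=\min\{b_a,b_\a\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Fourier transform in $y$ identifies $\ell^2_\a L^2$ with
$L^2(\R_\eta;\ell^2_\a)$. For almost every $\eta$, let
$R=R(\cdot\,;\eta)\in C^2(\R;\ell^2_\a)$ be the solution of $LR=0$ with the
Cauchy data $(\widehat{\bRd},\pd_t\widehat{\bRd})(t_0,\eta)$ at $t=t_0$. For
every bounded interval $I$, the functions $R$ and $\widehat{\bRd}$ solve the
same ordinary differential equation with bounded coefficients in
$L^2(I;\ell^2_\a)$, so they agree. By Plancherel's theorem, it suffices to
show that for almost every $\eta$,
\begin{equation}
\label{eq:goal}
E_\a(R,t)\lesssim e^{-b(t-t_0)}N\quad\text{for $t\ge t_0$,}
\qquad\text{where $N=E_\a(R,t_0)$.}
\end{equation}

First, let $0<|\eta|\le\eta_0$. By \eqref{eq:split}, $|\Re\gamma-\a|<\k$.
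In view of \eqref{eq:modes} and Lemma~\ref{lem:secular}, the condition
\eqref{eq:secular} says that $p=Y(R/\tau)|_{t=t_0}$ satisfies
$\Lambda_\gamma p=\Lambda_{\bar\gamma}p=0$. So we are in case (ii), with the
weight $\a$ and $d=\a-\a_0$, and \eqref{eq:goal} follows from
Proposition~\ref{prop:decay}.

Next, let $|\eta|>\eta_0$. By \eqref{eq:split}, we are in case (i), with the
weight $a$ and $d=\a_0-a$. Thus Proposition~\ref{prop:decay} applies to every
solution of $Lf=0$ in $\ell^2_a$ and to every initial time $s$. We pass
between the two weights by the decay of the potential. Since
$V_n\lesssim e^{-2\k|z_n|}$ and $0<\a-a<2\k$,
\begin{equation}
\label{eq:V}
e^{-\beta ct}\|\Delta(Vf)\|_\beta
\lesssim\|e^{\beta z}Vf\|_{\ell^2}
\lesssim\|e^{\beta'z}f\|_{\ell^2}\le E_{\beta'}(f,t)
\quad\text{for $\beta,\beta'\in\{a,\a\}$.}
\end{equation}

Write $R=R^0+R^1$, where $L_0R^0=0$ and $R^0$ has the same Cauchy data as $R$
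at $t=t_0$. By Lemma~\ref{lem:free},
\begin{equation*}
E_\a(R^0,t)\lesssim e^{-b_*(t-t_0)}N\,.
\end{equation*}
The remainder solves $LR^1=\Delta(VR^0)$ with zero Cauchy data. The right-hand
side is continuous with values in $\ell^2_a\cap\ell^2_\a$, so
$R^1\in C^2(\R;\ell^2_a\cap\ell^2_\a)$ by uniqueness. Duhamel's formula for
$L$ in $\ell^2_a$, Proposition~\ref{prop:decay} and \eqref{eq:V} give
\begin{equation*}
E_a(R^1,t)\lesssim\int_{t_0}^te^{-b_*(t-s)}E_\a(R^0,s)\,ds
\lesssim(t-t_0)e^{-b_*(t-t_0)}N\,.
\end{equation*}
Finally, $L_0R=\Delta(VR^0)+\Delta(VR^1)$. Duhamel's formula for $L_0$ in
$\ell^2_\a$, Lemma~\ref{lem:free} and \eqref{eq:V} give
\begin{align*}
E_\a(R,t)&\lesssim E_\a(R^0,t)
+\int_{t_0}^te^{-b_*(t-s)}\bigl(E_\a(R^0,s)+E_a(R^1,s)\bigr)\,ds\\
&\lesssim(1+t-t_0)^2e^{-b_*(t-t_0)}N\,.
\end{align*}
Since $b<b_*$, this implies \eqref{eq:goal}, and the theorem is proved.
\end{proof}

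\begin{thebibliography}{99}
\bibitem{BHW} G.~N.~Benes, A.~Hoffman and C.~E.~Wayne,
\emph{Asymptotic stability of the Toda $m$-soliton},
J. Math. Anal. Appl. \textbf{386} (2012), 445--460.

\bibitem{Crum} M.~M.~Crum,
\emph{Associated Sturm--Liouville systems},
Quart. J. Math. Oxford Ser. (2) \textbf{6} (1955), 121--127.

\bibitem{Deift} P.~A.~Deift,
\emph{Applications of a commutation formula},
Duke Math. J. \textbf{45} (1978), 267--310.

\bibitem{FP} G.~Friesecke and R.~L.~Pego,
\emph{Solitary waves on FPU lattices: II. Linear implies nonlinear stability},
Nonlinearity \textbf{15} (2002), 1343--1359.

\bibitem{Hirota} R.~Hirota,
\emph{The direct method in soliton theory},
Cambridge University Press, 2004.

\bibitem{KMMV} M.~Kowalczyk, Y.~Martel, C.~Mu\~noz and H.~Van Den Bosch,
\emph{A sufficient condition for asymptotic stability of kinks in general
$(1+1)$-scalar field models}, arXiv:2008.01276.

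\bibitem{Miz09} T.~Mizumachi,
\emph{Asymptotic stability of lattice solitons in the energy space},
Comm. Math. Phys. \textbf{288} (2009), 125--144.

\bibitem{Miz15} T.~Mizumachi,
\emph{Stability of line solitons for the KP-II equation in $\R^2$},
Mem. Amer. Math. Soc. \textbf{238} (2015), no.~1125.

\bibitem{Miz25} T.~Mizumachi,
\emph{Transverse linear stability of line solitons for 2D Toda},
arXiv:2505.06768.

\bibitem{MP} T.~Mizumachi and R.~L.~Pego,
\emph{Asymptotic stability of Toda lattice solitons},
Nonlinearity \textbf{21} (2008), 2099--2111.

\bibitem{PW} R.~L.~Pego and M.~I.~Weinstein,
\emph{Asymptotic stability of solitary waves},
Comm. Math. Phys. \textbf{164} (1994), 305--349.

\bibitem{Yam} Y.~Yamazaki,
\emph{Linear asymptotic stability of line solitary waves in two-dimensional
Fermi--Pasta--Ulam lattices}, arXiv:2612.03489.
\end{thebibliography}
\end{document}
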